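\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\bbR{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\pf{\vskip 1mm\noindent{\bf Proof.} }
\def\rk{\vskip 1mm\noindent{\bf Remark.} }
\def\done{\hfill$\Box$\vskip 1mm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{Isoperimetric problems for centro-affine entropy and $L_p$ affine surface areas with $p<-n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\geq 20$ we construct a smooth origin-symmetric convex body in $\bbR^n$ which has the volume of the unit ball and centro-affine curvature at most $e^{-c_0n}$ everywhere. This answers a question of Ivaki in the negative, disproves the centro-affine entropy conjecture stated by Besau and Werner, and shows that the $L_p$ affine isoperimetric inequality for $p<-n$ needs its exponential factor. In the plane we prove the entropy conjecture, and we find all minimizers of the $L_p$ affine surface area at given area for every $p<-2$. They are ellipses exactly when $p\geq -7$.
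\end{abstract}

\section{Introduction}

Many extremal problems of affine convex geometry are solved by ellipsoids, and the proof often reduces to the Blaschke-Santal\'o inequality. There is a second group of problems in which the same reduction calls for a \emph{lower} bound on the volume product. The estimates obtained there miss the value at the ellipsoid by a factor exponential in the dimension. Our purpose is to decide whether this loss is real.

\vskip 1mm All convex bodies below contain the origin in their interiors. We write $|K|$ for the volume of $K\subset\bbR^n$, $K^\circ$ for its polar body, $h_K$ for its support function, $B^n_2$ for the Euclidean unit ball, and $\sigma$ for the surface measure on $S^{n-1}$. The notation $K\in C^2_+$ (or $C^\infty_+$) means that $\partial K$ is of class $C^2$ (or $C^\infty$) with positive Gauss curvature. In that case $f_K(u)$ is the reciprocal Gauss curvature at the point with outer normal $u$, and we put
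$$F_K(u)=f_K(u)\,h_K^{n+1}(u).$$
The function $1/F_K$ is the \emph{centro-affine curvature} of $K$. It is the density of the measure $h_K^{-n}d\sigma$, of mass $n|K^\circ|$, with respect to the measure $h_Kf_K\,d\sigma$, of mass $n|K|$.

\vskip 1mm The $L_p$ affine surface area \cite{Lu,SW} is given, for $p\neq -n$, by
\begin{equation}\label{asp}
as_p(K)=\int_{S^{n-1}}F_K^{-\frac{p}{n+p}}\,h_Kf_K\,d\sigma .
\end{equation}
Ludwig and Reitzner \cite{LR} and Ludwig \cite{Lud} replaced the power by general concave or convex functions, and Ye \cite{Ye} introduced mixed versions such as
\begin{equation}\label{mixed}
as^*(\psi_1,K_1;\cdots;\psi_n,K_n)=\int_{S^{n-1}}\prod_{i=1}^n\big[\psi_i(F_{K_i})\,h_{K_i}^{-n}\big]^{\frac1n}\,d\sigma .
\end{equation}
As in \cite{Lud,Ye}, the single $SL(n)$ invariant density $F_K$ governs all these functionals, so that geometric inequalities become inequalities between its means. We shall treat the density as the unknown. In high dimensions we prescribe it, and in the plane we vary it freely.

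\vskip 1mm Three problems will be considered. The first concerns the entropy power of Paouris and Werner \cite{PW}, which in the normalization of \cite{BW} is
\begin{equation}\label{entropy}
\cE(K)=\exp\left(\frac{1}{n|K^\circ|}\int_{S^{n-1}}h_K^{-n}\log F_K\,d\sigma\right).
\end{equation}
Jensen's inequality gives $\cE(K)\leq |K|/|K^\circ|$ \cite{PW}. By the Bourgain-Milman inequality $|K||K^\circ|\geq c^n|B^n_2|^2$ \cite{BM}, this yields $\cE(K)\leq c^{-n}(|K|/|B^n_2|)^2$. Besau and Werner \cite[Section 1.2]{BW} state, as a conjecture open for all $n\geq 2$, that
\begin{equation}\label{conj}
\cE(K)\leq \left(\frac{|K|}{|B^n_2|}\right)^2
\end{equation}
whenever $K$ has centroid at the origin.

\vskip 1mm The second is the $L_p$ affine isoperimetric problem. For $p>-n$ its extremals among centered bodies are the ellipsoids \cite{Lu,WY}. For $p<-n$, Werner and Ye \cite{WY} proved that centered $K\in C^2_+$ satisfy
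\begin{equation}\label{WYineq}
\frac{as_p(K)}{as_p(B^n_2)}\geq c^{\frac{np}{n+p}}\left(\frac{|K|}{|B^n_2|}\right)^{\frac{n-p}{n+p}},
\end{equation}
again with the Bourgain-Milman constant $c$. The same constant enters the mixed inequalities of \cite{Ye}. As far as we know, the minimizers have not been identified for any $n\geq2$ and $p<-n$.

\vskip 1mm The third is a question of Ivaki \cite[Question 3]{Iv}, prompted by a stability argument in the plane. If $K$ is a smooth convex body of positive curvature in $\bbR^n$, $n\geq 3$, and $|K|=|B^n_2|$, must its centro-affine curvature take the value $1$?

\vskip 1mm Our first result bears on all three.

\vskip 1mm\noindent{\bf Theorem \ref{main}} {\em There is an absolute constant $c_0>0$ such that, for every $n\geq 20$, some origin-symmetric $K\in C^\infty_+$ in $\bbR^n$ satisfies $|K|=|B^n_2|$ and $F_K\geq e^{c_0n}$ on $S^{n-1}$.}

\vskip 1mm Thus Ivaki's question has a negative answer, (\ref{conj}) fails by an exponential factor, and (\ref{WYineq}) is optimal up to the value of the absolute constant $c<1$ (Corollary \ref{cor}). In the plane the conjecture is true, and needs no centering.

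\vskip 1mm\noindent{\bf Theorem \ref{planar:entropy}} {\em For $n=2$, inequality (\ref{conj}) holds for all $K\in C^2_+$, with equality if and only if $K$ is an origin-symmetric ellipse.}

\vskip 1mm The planar $L_p$ problem can be solved completely. For $3\leq k<\sqrt{2-p}$, let $A_{k,p}$ be the convex body whose support function solves $h''+h=h^{p-1}$ and has least period $2\pi/k$. These bodies were classified by Andrews \cite{An}; see Lemma \ref{andrews}.

\vskip 1mm\noindent{\bf Theorem \ref{planar:Lp}} {\em Let $n=2$ and $p<-2$. Among $K\in C^2_+$ of given area, $as_p(K)$ attains its minimum. The minimizers are exactly the linear images of that area of $B^2_2$ if $p\geq -7$, and of $A_{3,p}^\circ$ if $p<-7$. Among origin-symmetric bodies the same holds with $-14$ in place of $-7$ and $A^\circ_{4,p}$ in place of $A^\circ_{3,p}$.}

\vskip 1mm We do not decide (\ref{conj}) or Ivaki's question in the dimensions $3\leq n\leq 19$.

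\vskip 1mm Section 2 contains two operations on the density $F_K$ and an explicit family of bodies with $F_K=1$ almost everywhere. In Section 3 we estimate their volume and prove Theorem \ref{main}. The planar inequalities are proved in Section 4.

\section{Convex bodies with prescribed density}

\subsection{Sums and smoothing}

Extend $F_K$ to $\bbR^n\setminus\{0\}$ as a function homogeneous of degree $0$. We have $\nabla^2(h_K^2/2)=\nabla h_K\otimes\nabla h_K+h_K\nabla^2h_K$. At $u\in S^{n-1}$, the matrix $\nabla^2h_K$ annihilates $u$ and has determinant $f_K(u)$ on $u^\perp$, while $\langle\nabla h_K,u\rangle=h_K$. Hence
\begin{equation}\label{det}
F_K=\det\nabla^2\big(h_K^2/2\big).
\end{equation}
By Alexandrov's theorem, (\ref{det}) defines $F_K$ almost everywhere for an arbitrary convex body, also when $n=1$. Note that $F_{TK}(x)=(\det T)^2F_K(T^tx)$ for $T\in GL(n)$.

\vskip 1mm For $K\subset\bbR^n$ and $L\subset\bbR^m$, let $K\oplus_2L\subset\bbR^{n+m}$ be the body with support function $(h_K(x)^2+h_L(y)^2)^{1/2}$.

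\begin{lemma}\label{sum}
One has $F_{K\oplus_2L}(x,y)=F_K(x)F_L(y)$ almost everywhere, and
$$\frac{|K\oplus_2L|}{|B^{n+m}_2|}=\frac{|K|}{|B^n_2|}\cdot\frac{|L|}{|B^m_2|}.$$
\end{lemma}

\pf The Hessian in (\ref{det}) is block diagonal, which gives the first claim. The squared gauge of $K\oplus_2L$ is $\|x\|_K^2+\|y\|_L^2$. The second claim therefore follows from $|K|/|B^n_2|=(2\pi)^{-n/2}\int_{\bbR^n}e^{-\|x\|_K^2/2}dx$. \done

The usual smoothing by averages over rotations preserves lower bounds on $F_K$.

\begin{lemma}\label{smooth}
Let $n\geq2$ and $\log F_K\in L^1(S^{n-1})$. Let $\eta_j$ be smooth probability densities on $SO(n)$ whose supports shrink to the identity, and define $K_j$ by
$$h_{K_j}(x)^2=\int_{SO(n)}h_K(gx)^2\,\eta_j(g)\,dg .$$
Then $K_j\in C^\infty_+$, $K_j\to K$ in the Hausdorff metric, and for all $u\in S^{n-1}$,
\begin{equation}\label{logF}
\log F_{K_j}(u)\geq\int_{SO(n)}\log F_K(gu)\,\eta_j(g)\,dg .
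\end{equation}
If $K$ is origin-symmetric, so is $K_j$.
\end{lemma}

\pf By Minkowski's inequality, $h_{K_j}$ is a support function. It is smooth away from the origin because $\eta_j$ is smooth and $SO(n)$ acts transitively on spheres. Convergence and symmetry are clear.

Fix $u$. For almost every $g$, the convex function $h_K^2$ has a second order expansion at $gu$. Fatou's lemma, applied to its nonnegative second difference quotients, gives
$$\nabla^2\big(h_{K_j}^2\big)(u)\geq\int_{SO(n)}g^t\,\nabla^2\big(h_K^2\big)(gu)\,g\ \eta_j(g)\,dg$$
as quadratic forms. Since $\log\det$ is increasing and concave, (\ref{logF}) follows. Its right side is finite, so $f_{K_j}>0$ everywhere. Hence $K_j\in C^\infty_+$ \cite[Section 2.5]{Sch}. \done

\subsection{A family with density one}

The Hessian in (\ref{det}) ignores the parts of $\partial K$ whose normals form a null set. We use this freedom to build bodies with $F_K=1$ almost everywhere which are far from ellipsoids. Put
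$$J_m=\int_{\bbR}\frac{ds}{\cosh^m s}=\frac{\sqrt{\pi}\,\Gamma(\frac m2)}{\Gamma(\frac{m+1}{2})},\qquad
I_k(\tau)=\int_{\bbR}\frac{\cosh^{-2k}s}{\sqrt{\tau^2+\cosh^{-2k}s}}\,ds .$$

\begin{proposition}\label{family}
Let $k\geq 2$, $n=2k$ and $\tau>0$. There is an origin-symmetric convex body $K=K(k,\tau)\subset\bbR^n$ such that $F_K=1$ almost everywhere and
$$\frac{|K|}{|B^n_2|}=\frac{I_k(\tau)+4\tau/k}{J_k},\qquad \frac{|K^\circ|}{|B^n_2|}=\frac{I_k(\tau)}{J_k}.$$
\end{proposition}

\pf Define the following functions of $s\in\bbR$:
$$S=\cosh^{-k}s,\qquad W=\sqrt{\tau^2+S^2},\qquad \lambda=\frac{\tau}{W}\in(0,1),\qquad w=\frac{e^s}{2\cosh s},$$
$$A=2^{-k}(W+\tau),\qquad B=2^{-k}(W-\tau),\qquad a=\int_0^s(1-\lambda),\qquad b=\int_0^s(1+\lambda).$$
Then $AB=(2\cosh s)^{-n}$, $a+b=2s$, and
\begin{equation}\label{balance}
A\,a'=B\,b'=2^{-k}\,S^2/W .
\end{equation}
Consider two curves in the open positive quadrant,
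$$(r_1,r_2)=A^{\frac1n}\big(e^{a/2},e^{-a/2}\big),\qquad (\rho_1,\rho_2)=B^{\frac1n}\big(e^{b/2},e^{-b/2}\big).$$
They satisfy $r_1\rho_1=w$ and $r_2\rho_2=1-w$. From $W'=-k(S^2/W)\tanh s$ we get $A'/A=-k(1-\lambda)\tanh s$. As $\tanh s=2w-1$, it follows that
$$r_1'/r_1=(1-\lambda)(1-w)>0,\qquad r_2'/r_2=-(1-\lambda)w<0 .$$
Therefore
\begin{equation}\label{polar}
\rho_1r_1+\rho_2r_2=1,\qquad \rho_1r_1'+\rho_2r_2'=0 .
\end{equation}

The slope $dr_2/dr_1=-e^{b}$ decreases from $0$ to $-\infty$, so the first curve is a concave decreasing graph. Since $1-\lambda\leq S^2/\tau^2$, the function $a$ is bounded. Also $A\to A_\infty=2^{1-k}\tau$ as $s\to\pm\infty$. Hence both endpoints of the curve lie in the open quadrant. Join the left endpoint to the vertical axis by a horizontal segment, and the right endpoint to the horizontal axis by a vertical segment. Reflecting in both axes, we obtain the boundary of a convex body $D\subset\bbR^2$. With $\|\cdot\|$ the Euclidean norm, put
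$$K=\{(x,y)\in\bbR^k\times\bbR^k:\ (\|x\|,\|y\|)\in D\}.$$
This body is convex and origin-symmetric, and $h_K(x,y)=h_D(\|x\|,\|y\|)$.

\vskip 1mm For $\mu>0$, $s\in\bbR$ and $\theta_1,\theta_2\in S^{k-1}$, let
$$X=\mu\,(r_1\theta_1,\,r_2\theta_2),\qquad Y=\mu\,(\rho_1\theta_1,\,\rho_2\theta_2).$$
Both maps are diffeomorphisms onto their images, because $\log(r_1/r_2)=a$ and $\log(\rho_1/\rho_2)=b$ have positive derivatives. Since $b(\bbR)=\bbR$, the image of $Y$ is the set $\{x\neq0,\ y\neq 0\}$, which has full measure. By (\ref{polar}), $h_K(Y)=\mu$, and the supremum defining $h_K(Y)$ is attained at $X/\mu$. So $h_K$ is smooth on this set, and $\nabla(h_K^2/2)$ sends $Y$ to $X$.

By polar coordinates in each factor, Lebesgue measure pulls back under $X$ and $Y$ to
$$\mu^{n-1}A\,a'\,d\mu\,ds\,d\theta_1\,d\theta_2\qquad\mbox{and}\qquad \mu^{n-1}B\,b'\,d\mu\,ds\,d\theta_1\,d\theta_2 .$$
These agree by (\ref{balance}). Thus $\nabla(h_K^2/2)$ has Jacobian $1$, that is, $F_K=1$ almost everywhere.

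\vskip 1mm Let $\omega$ be the surface area of $S^{k-1}$. Since $K^\circ=\{h_K\leq1\}$, we get $n|K^\circ|=\omega^22^{-k}I_k(\tau)$. In the same way,
$$n|K|=\omega^2\int (x_1x_2)^k\,d\log(x_1/x_2),$$
where the integral is taken along $\partial D$ in the positive quadrant. The curved part contributes $2^{-k}I_k(\tau)$ and each segment contributes $A_\infty/k$. Hence $n|K|=\omega^22^{-k}(I_k(\tau)+4\tau/k)$. The same formula for the circular arc $(\sqrt{w},\sqrt{1-w})$ gives $n|B^n_2|=\omega^22^{-k}J_k$. \done

\section{Counterexamples in high dimensions}

We have $I_k(\tau)\leq J_{2k}/\tau$ and $J_m\sim\sqrt{2\pi/m}$. The choice $\tau=k^{1/4}$ therefore gives
\begin{equation}\label{soft}
|K(k,\tau)|/|B^{2k}_2|=O(k^{-1/4}).
\end{equation}
This suffices for Theorem \ref{main} in all large dimensions. The numerical estimate below serves only to reach $n=20$.

\begin{lemma}\label{twenty}
$|K(10,\frac12)|<0.9999\,|B^{20}_2|$.
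\end{lemma}

\pf Let $\phi(x)=(\frac14+x)^{-1/2}$. Let $R$ be the polynomial of degree at most $4$ which agrees with $\phi$ at $0$, and to first order at $0.39$ and $0.96$. At these three points $1/\phi$ equals $0.5$, $0.8$ and $1.1$. For $x\in[0,1]$, the remainder formula for Hermite interpolation gives, with some $\xi\in[0,1]$,
$$\phi(x)-R(x)=\frac{\phi^{(5)}(\xi)}{5!}\,x\,(x-0.39)^2(x-0.96)^2\leq0 .$$
To five decimals, the coefficients of $R$ are $2$, $-3.35518$, $5.13201$, $-4.29441$, $1.41263$. Rounding upwards,
$$\phi(x)\leq 2-3.3551\,x+5.1321\,x^2-4.2944\,x^3+1.4127\,x^4,\qquad 0\leq x\leq1 .$$
Multiply by $x$, put $x=\cosh^{-20}s$, and integrate:
$$I_{10}(\tfrac12)\leq 2J_{20}-3.3551\,J_{40}+5.1321\,J_{60}-4.2944\,J_{80}+1.4127\,J_{100}.$$
The formula $J_{2m}=4^m/\big(m\binom{2m}{m}\big)$ gives
$$J_{20}<0.56755,\quad J_{40}>0.39881,\quad J_{60}<0.32496,\quad J_{80}>0.28112,\quad J_{100}<0.25130 .$$
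Hence $I_{10}(\frac12)<0.6126$. As $J_{10}=256/315$, the volume ratio in Proposition \ref{family} is less than $0.8126\cdot315/256<0.9999$. \done

\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ such that, for every $n\geq 20$, some origin-symmetric $K\in C^\infty_+$ in $\bbR^n$ satisfies $|K|=|B^n_2|$ and $F_K\geq e^{c_0n}$ on $S^{n-1}$.
\end{theorem}

\pf Let $m=\lfloor n/20\rfloor\geq n/40$. Let $L\subset\bbR^n$ be the $\oplus_2$-sum of $m$ copies of $K(10,\frac12)$ and, if $n>20m$, of the ball $B^{n-20m}_2$. By Lemmas \ref{sum} and \ref{twenty}, $F_L=1$ almost everywhere and $|L|<0.9999^m|B^n_2|$. Lemma \ref{smooth} provides an origin-symmetric $M\in C^\infty_+$ with $F_M\geq1$ everywhere and $|M|<0.9999^m|B^n_2|$. The dilate $K$ of $M$ with $|K|=|B^n_2|$ satisfies
$$F_K=\big(|B^n_2|/|M|\big)^2F_M\geq 0.9999^{-2m}\geq e^{c_0n},\qquad c_0=5\cdot10^{-6}.$$
\done

\begin{corollary}\label{cor}
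Let $n\geq20$. The body $K$ of Theorem \ref{main} has centroid at the origin, volume $|B^n_2|$, and the following properties.

\vskip 1mm\noindent (i) Its centro-affine curvature never takes the value $1$.

\vskip 1mm\noindent (ii) $\cE(K)\geq e^{c_0n}$, so that (\ref{conj}) is false.

\vskip 1mm\noindent (iii) For all $p<-n$, $\ as_p(K)\leq (e^{-c_0})^{\frac{np}{n+p}}\,as_p(B^n_2)$.

\vskip 1mm\noindent (iv) For all nonincreasing $\psi_1,\dots,\psi_n:(0,\infty)\to(0,\infty)$,
$$as^*(\psi_1,K;\cdots;\psi_n,K)\leq e^{-c_0n}\,as^*(\psi_1,B^n_2;\cdots;\psi_n,B^n_2).$$
\end{corollary}

\pf Part (i) is immediate. For the others, insert $F_K\geq e^{c_0n}$ in (\ref{entropy}), (\ref{asp}) and (\ref{mixed}), and use $h_K^{-n}=h_Kf_K/F_K$ and $\int h_Kf_K\,d\sigma=n|B^n_2|$. \done

\rk Take $K=K(k,k^{1/8})$ and let $k\to\infty$. Then $I_k(\tau)\sim J_{2k}/\tau$ has order $k^{-5/8}$, while $4\tau/k=4k^{-7/8}$. Hence $|K|/|K^\circ|\to1=\cE(K)$, although $|K||K^\circ|/|B^n_2|^2\to0$. So the inequality $\cE(K)\leq|K|/|K^\circ|$ can be almost an equality for bodies whose volume product is much smaller than that of the ball.

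\section{Inequalities for planar convex bodies}

Let $n=2$ and $K\in C^2_+$. By homogeneity we may assume $|K|=\pi$. Parametrize $\partial K$ counterclockwise by $\gamma(t)=(x(t),y(t))$ with $\det(\gamma,\gamma')=1$. In terms of the normal angle $\theta$, this means $dt=h_Kf_K\,d\theta$. The curve $\gamma$ is $C^2$ and $2\pi$-periodic, and it solves Hill's equation
\begin{equation}\label{hill}
\gamma''+P\gamma=0 .
\end{equation}
Since $\|\gamma'\|=1/h_K$, we have $P=\det(\gamma',\gamma'')=h_K^{-2}\,d\theta/dt=1/F_K$. Consequently
\begin{equation}\label{dictionary}
as_p(K)=\int_0^{2\pi}P^{\frac{p}{p+2}}\,dt,\qquad 2|K^\circ|\log\cE(K)=-\int_0^{2\pi}P\log P\,dt .
\end{equation}
Moreover, $P\equiv1$ if and only if $K$ is an origin-symmetric ellipse.

\subsection{The entropy inequality}

A closed $C^1$ curve $z$ in the upper half-plane, of hyperbolic length $\ell$, satisfies
\begin{equation}\label{hyp}
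4\pi\left|\oint\frac{d\,{\rm Re}\,z}{{\rm Im}\,z}\right|\leq\ell^2 .
\end{equation}
For a simple curve the integral is, up to sign, the enclosed hyperbolic area, and (\ref{hyp}) follows from the classical isoperimetric inequality \cite{Os}. In general, approximate the curve by a polygon in general position, split the polygon into simple loops of lengths $\ell_i$, and use $\sum\ell_i^2\leq(\sum\ell_i)^2$.

\vskip 1mm We apply (\ref{hyp}) to a curve built from the frame $(\gamma,\gamma')$. This passage from centro-affine curves to the hyperbolic plane is taken from Bialy, Bor and Tabachnikov \cite[Appendix A]{BBT}.

\begin{proposition}\label{L1}
With $P$ as in (\ref{hill}),
$$4\pi\left|\int_0^{2\pi}(1-P)\,dt\right|\leq\left(\int_0^{2\pi}|1-P|\,dt\right)^2 .$$
\end{proposition}

\pf Let $z=(x'+ix)/(y'+iy)$, and write $y'+iy=Re^{i\varphi}$ with $R>0$. From $xy'-x'y=1$ and (\ref{hill}) we obtain
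$${\rm Im}\,z=R^{-2},\qquad z'=\frac{1-P}{(y'+iy)^2},\qquad \frac{z'}{{\rm Im}\,z}=(1-P)e^{-2i\varphi}.$$
So $z$ is a closed curve of hyperbolic length $\int_0^{2\pi}|1-P|\,dt$.

Next, $\varphi'=\cos^2\varphi+P\sin^2\varphi>0$. The function $y$ has exactly two zeros per period, so $\varphi$ increases by $2\pi$ over a period. Since $\varphi'=1-(1-P)\sin^2\varphi$, this means $\int_0^{2\pi}(1-P)\sin^2\varphi\,dt=0$. Therefore
$$\oint\frac{d\,{\rm Re}\,z}{{\rm Im}\,z}=\int_0^{2\pi}(1-P)\cos2\varphi\,dt=\int_0^{2\pi}(1-P)\,dt,$$
and (\ref{hyp}) gives the claim. \done

\begin{theorem}\label{planar:entropy}
For $n=2$, inequality (\ref{conj}) holds for all $K\in C^2_+$, with equality if and only if $K$ is an origin-symmetric ellipse.
\end{theorem}

\pf We use the elementary bound from the usual proof of Pinsker's inequality,
$$2(s+2)(s\log s-s+1)\geq3(s-1)^2,\qquad s>0 .$$
Indeed, the difference of the two sides vanishes with its derivative at $s=1$, and has second derivative $4(\log s+1/s-1)\geq0$.

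Put $\delta=\int_0^{2\pi}(1-P)\,dt<2\pi$ and $\ell=\int_0^{2\pi}|1-P|\,dt$. By the Cauchy-Schwarz inequality,
$$\int_0^{2\pi}P\log P\,dt\geq-\delta+\frac32\int_0^{2\pi}\frac{(P-1)^2}{P+2}\,dt\geq-\delta+\frac{3\ell^2}{2(6\pi-\delta)} .$$
If $\delta>0$, the right side is strictly larger than $-\delta+\ell^2/(4\pi)$, which is nonnegative by Proposition \ref{L1}. If $\delta\leq0$, it is positive unless $\ell=0$. By (\ref{dictionary}), $\cE(K)\leq1$, with equality exactly when $P\equiv1$. \done

\rk The inequality extends to all planar convex bodies, which is the setting of \cite{BW}. For such a body, $F_K$ is integrable and $F_K(u)$ is the generalized centro-affine curvature of $K^\circ$ at $u/h_K(u)$, so $\cE(K)$ is still given by (\ref{entropy}). If $\log F_K\notin L^1$, then $\cE(K)=0$. Otherwise the right side of (\ref{logF}) tends to $\log F_K$ in $L^1$, and $\cE(K)\leq\liminf\cE(K_j)\leq(|K|/\pi)^2$.

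\subsection{The $L_p$ affine isoperimetric inequality for $p<-2$}

We need Andrews' classification of the embedded curves which shrink homothetically with speed equal to the curvature raised to the power $\frac{1}{1-p}\in(0,\frac13)$. In terms of support functions it reads as follows.

\begin{lemma}[\cite{An}]\label{andrews}
Let $p<-2$ and let $k$ be a positive integer. The equation $h''+h=h^{p-1}$ has a nonconstant positive solution of least period $2\pi/k$ if and only if $3\leq k<\sqrt{2-p}$. This solution is unique up to a shift of the variable.
\end{lemma}

\begin{theorem}\label{planar:Lp}
Let $n=2$ and $p<-2$. Among $K\in C^2_+$ of given area, $as_p(K)$ attains its minimum. The minimizers are exactly the linear images of that area of $B^2_2$ if $p\geq -7$, and of $A_{3,p}^\circ$ if $p<-7$. Among origin-symmetric bodies the same holds with $-14$ in place of $-7$ and $A^\circ_{4,p}$ in place of $A^\circ_{3,p}$.
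\end{theorem}

\rk All these minimizers have centroid at the origin. Thus, for $n=2$, inequality (\ref{WYineq}) holds with $c=1$ if and only if $-7\leq p<-2$. Extremal problems for Lebesgue norms of Hill potentials, and their variational treatment, are familiar from Lyapunov-type inequalities \cite{CV,ZL}. Here the constraint is that \emph{all} solutions be periodic. Identity (\ref{KW}) below is of Kazdan-Warner type; compare \cite{ACW}.

\pf Let $\alpha=\frac{p}{p+2}>1$. By (\ref{dictionary}), we have to minimize $\int_0^{2\pi}P^\alpha dt$. The exponent $\alpha$ increases with $p$, and power means increase with the exponent. So the case $p>-7$, with its equality condition, follows from the case $p=-7$. From now on $p\leq-7$, and
$$\beta=\frac{1}{\alpha-1}=-\frac{p+2}{2}>1 .$$
Set $(T,k_0)=(2\pi,3)$ in the general case and $(T,k_0)=(\pi,4)$ in the symmetric case. We identify $\bbR^2$ with $\mathbb{C}$.

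\vskip 1mm\noindent{\em Step 1: a relaxed problem.} Let $\cP$ be the set of real $T$-periodic functions $P\in L^\alpha_{loc}$, of arbitrary sign, for which (\ref{hill}) has a solution with
\begin{equation}\label{class}
\det(\gamma,\gamma')=1,\qquad\gamma(t+T)=e^{iT}\gamma(t),\qquad\int_0^T|\gamma|^{-2}dt=T .
\end{equation}
The polar angle of $\gamma$ has derivative $|\gamma|^{-2}$. So the last condition says that $\gamma|_{[0,2\pi]}$ is a simple closed curve winding once around the origin. Since $e^{iT}=\pm1$, the conditions are invariant under $SL(2)$. The potentials of all competing bodies belong to $\cP$.

Let $G(t)$ be the matrix with columns $\gamma,\gamma'$, normalized by $G(0)={\rm Id}$. A minimizing sequence for $\int_0^T|P|^\alpha$ in $\cP$ is bounded in $L^\alpha$. By Gronwall's lemma, its curves are bounded in $W^{2,\alpha}(0,T)$. Along a subsequence, the potentials converge weakly and the curves converge in $C^1$. Both (\ref{hill}) and (\ref{class}) pass to the limit, and the norm is weakly lower semicontinuous. Hence a minimizer exists.

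\vskip 1mm\noindent{\em Step 2: the Euler-Lagrange equation.} Let $P$ be any minimizer in $\cP$. The map $P\mapsto G(T)$ from $L^\alpha(0,T)$ to $SL(2)$ is smooth. Near $P$, the set $\cP$ is a level set of this map, because the winding number is locally constant. By variation of constants, the derivative in the direction $\dot P$ is given by
$$\dot G(T)\,G(T)^{-1}=\int_0^T\dot P\begin{pmatrix}xy&-x^2\\ y^2&-xy\end{pmatrix}dt .$$
The functions $x^2$, $xy$, $y^2$ are linearly independent, since $\gamma$ meets every line through the origin. So the derivative is onto, and the Lagrange multiplier rule gives a quadratic form $Q$ with $|P|^{\alpha-1}{\rm sgn}\,P=Q(\gamma)$. That is,
$$P=g(Q(\gamma)),\qquad g(s)=|s|^\beta\,{\rm sgn}\,s .$$
In particular $P$ is continuous and $\gamma\in C^2$. Also $\int_0^{2\pi}P|\gamma|^2=\int_0^{2\pi}|\gamma'|^2>0$, so $Q$ takes some positive value.

We claim that $Q$ is positive definite. Let $K$ be the region bounded by $\gamma$. For every quadratic form $N$, equation (\ref{hill}) gives $P\,(N(\gamma))'=-(N(\gamma'))'$. Since $g\in C^1$, Green's formula yields
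\begin{equation}\label{KW}
0=\oint_\gamma g(Q)\,dN=\int_Kg'(Q)\,dQ\wedge dN .
\end{equation}
If $Q$ were not positive definite, then $Q=\xi\eta$ or $Q=\xi^2$ in suitable linear coordinates. Take $N=\xi^2$ in the first case and $N=\xi\eta$ in the second. Then $dQ\wedge dN=\pm2\xi^2\,d\xi\wedge d\eta$ and $g'(Q)>0$ almost everywhere, contradicting (\ref{KW}).

After a transformation in $SL(2)$, we thus have $P=C|\gamma|^{2\beta}$ with $C>0$. The simple closed curve $\gamma$ has $\det(\gamma',\gamma'')=P>0$. Hence $K\in C^2_+$, $|K|=\pi$, and $K$ is origin-symmetric if $T=\pi$. It follows that the relaxed problem and the original one have the same minimizers.

Regard $h=1/|\gamma|$ as a function of the polar angle $\theta$, so that $h=h_{K^\circ}$. As $d\theta/dt=h^2$, the radial component of (\ref{hill}) is $-h^2h_{\theta\theta}-h^3=-P/h$. Therefore
$$h_{\theta\theta}+h=Ph^{-3}=Ch^{p-1}.$$
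By Lemma \ref{andrews}, $K$ is a disk centered at the origin, or a rotated dilate of $A^\circ_{k,p}$ with $k_0\leq k<\sqrt{2-p}$. Here we used that $k$ is even in the symmetric case. If $p\geq2-k_0^2$, there is no such $k$, and the theorem is proved.

\vskip 1mm\noindent{\em Step 3: the disk is not a minimizer when $p<2-k_0^2$.} Let $h_L=1+\varepsilon\cos k_0\theta$, so that $f_L=1-\varepsilon(k_0^2-1)\cos k_0\theta$ and $|L|/\pi=1-\varepsilon^2(k_0^2-1)/2$. Expanding $as_p(L)=\int_0^{2\pi}h_L^{1-3\alpha}f_L^{1-\alpha}d\theta$, we find
$$\frac{as_p(L)}{2\pi}\left(\frac{|L|}{\pi}\right)^{2\alpha-1}=1+\frac{\alpha(\alpha-1)}{4}\,(k_0^2-4)(k_0^2-2+p)\,\varepsilon^2+o(\varepsilon^2).$$
The left side is invariant under dilations, and the coefficient of $\varepsilon^2$ is negative.

\vskip 1mm\noindent{\em Step 4: a minimizer has $k=k_0$.} Suppose that $k>k_0$, and put $T_1=2\pi/k$. Then $P$ is positive, nonconstant and $T_1$-periodic, and $\gamma(t+T_1)=e^{iT_1}\gamma(t)$. Consider the equation $z''+\lambda Pz=0$. Let $[1,\lambda_*)$ be the maximal interval on which its Floquet multipliers over the period $T_1$ are not real. Write them as $e^{\pm i\vartheta(\lambda)}$ with $0<\vartheta<\pi$; thus $\vartheta(1)=T_1$.

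The multipliers are simple. So there are solutions $z=z_\lambda$, smooth in $\lambda$, with $z_1=\gamma$ and $z(t+T_1)=e^{i\vartheta}z(t)$. As $z$ and $\bar z$ are independent, the constant ${\rm Im}(\bar zz')$ never vanishes. It is positive by continuity, and we normalize it to be $1$. Then $\int_0^{T_1}|z|^{-2}dt$ equals $\vartheta$ modulo $2\pi$, and hence exactly, again by continuity.

Let a dot denote the derivative in $\lambda$. We have
$$(\bar z\dot z'-\bar z'\dot z)'=-P|z|^2,\qquad \dot z(t+T_1)=e^{i\vartheta}\big(\dot z(t)+i\dot\vartheta z(t)\big).$$
Integrating the first identity over $[0,T_1]$ and using the second gives $2\dot\vartheta=\int_0^{T_1}P|z|^2dt$. Hence
$$2\lambda\dot\vartheta=\int_0^{T_1}|z'|^2dt=\int_0^{T_1}\big((|z|')^2+|z|^{-2}\big)dt>\vartheta .$$
The inequality is strict because constant $|z|$ would make $\lambda P=|z|^{-4}$ constant. So $\vartheta/\sqrt\lambda$ is strictly increasing. In particular $\lambda_*<\infty$, and $\vartheta\to\pi$ as $\lambda\to\lambda_*$. Thus $\vartheta(\lambda)=2\pi/k_0$ for some $\lambda>1$, and this $\lambda$ satisfies $\sqrt\lambda<k/k_0$.

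Put $q=k_0/k$, $\tilde P(t)=q^2\lambda P(qt)$ and $\tilde\gamma(t)=q^{-1/2}z(qt)$. Then $\tilde\gamma''+\tilde P\tilde\gamma=0$ and $\det(\tilde\gamma,\tilde\gamma')=1$. Over the period $2\pi/k_0$ of $\tilde P$, the curve $\tilde\gamma$ is rotated by $2\pi/k_0$, and its polar angle increases by exactly that amount. Since $T$ is a multiple of $2\pi/k_0$, we get $\tilde P\in\cP$. But
$$\int_0^{2\pi}\tilde P^\alpha dt=(q^2\lambda)^\alpha\int_0^{2\pi}P^\alpha dt<\int_0^{2\pi}P^\alpha dt,$$
a contradiction.

\vskip 1mm So for $p<2-k_0^2$, every minimizer is a linear image of $A^\circ_{k_0,p}$. Conversely, all its linear images of area $\pi$ are minimizers, because $as_p$ is invariant under linear maps of determinant $\pm1$. \done

\end{document}
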